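\documentclass[a4paper,leqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Gi}{\mathscr G}
\newcommand{\Hi}{\mathscr H}
\newcommand{\Sg}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{A short proof of global exact controllability for bilinear quantum systems on compact graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Duca's theorem on the global exact controllability of $i\partial_t\psi=-\Delta\psi+u(t)B\psi$ on a compact graph, starting from the well-posedness estimate on which his proof relies. The ingredients are an explicit solution of the moment problem, an averaging argument and a quadratic iteration. We also show that this published estimate is false in part of its stated range. Our iteration works without it: it then gives the original statement for an explicit range of the parameters, and controllability in a smoother space for all the others.
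\end{abstract}

\section{Introduction}

A particle moving on a network of thin wires is described by a unit vector of $\Hi=L^2(\Gi,\C)$, where $\Gi$ is a compact metric graph. Under an external field with fixed profile and adjustable intensity, it obeys the bilinear Schr\"odinger equation
\begin{equation}\tag{BSE}
i\partial_t\psi=A\psi+u(t)B\psi,\qquad t\in(0,T).
\end{equation}
Here $A=-\Delta$, the operator $B$ is bounded and symmetric, and $u\in L^2((0,T),\R)$. Let $\Gamma_T^u$ be the unitary propagator and $H^s_\Gi=D(A^{s/2})$. The (BSE) is \emph{globally exactly controllable in $H^s_\Gi$} if any $\psi,\chi\in H^s_\Gi$ with the same $L^2$-norm satisfy $\Gamma^u_T\psi=\chi$ for some $T$ and $u$. The smaller $s$ is, the stronger this property.

The case $s=0$ is excluded by Ball, Marsden and Slemrod \cite{BMS}. On an interval, Beauchard and Laurent \cite{BL} obtained local exact controllability for $s=3$ from a smoothing estimate. Nersesyan \cite{N} passed from local to global results through approximate controllability and time reversal.

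On a graph the eigenvalues may cluster. This setting was studied by Duca in \cite{D2,D1}. His main result \cite[Theorem 2.3]{D1} asserts global exact controllability in $H^{2+d}_\Gi$ under the hypotheses S$(\tilde d)$, I$(\eta)$ and II$(d)$ of Section \ref{prel}, with $d\ge\eta+\tilde d$. The proof uses Riesz bases of divided differences, an inverse function theorem, Lie--Galerkin approximations, perturbation theory and Kato's propagation of regularity. It imports the well-posedness in $H^{2+d}_\Gi$ from \cite[Theorem 4.1]{D2}. That result rests on the case $p=2+d$ of the estimate
\begin{equation}\tag{W$_p$}
\Big\|\int_0^Tu(t)e^{iAt}Be^{-iAt}\psi(t)\,dt\Big\|_{H^p_\Gi}\le C_T\|u\|_{L^2}\sup_{t\in[0,T]}\|\psi(t)\|_{H^p_\Gi},
\end{equation}
for which see also \cite[Proposition 3.3]{AD}.

\bigskip\noindent{\bf\underline{Novelties of the work}}

\begin{theorem}\label{main}
Assume {\rm S}$(\tilde d)$, {\rm I}$(\eta)$ and {\rm II}$(d)$ with $d\ge\eta+\tilde d$. The {\rm(BSE)} is globally exactly controllable
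\begin{enumerate}
\item[\rm(i)] in $H^{2+d}_\Gi$, if {\rm(W$_{2+d}$)} holds;
\item[\rm(ii)] with no further hypothesis, in $H^\sigma_\Gi$ for all $\sigma>1+2(\eta+\tilde d)$, and in $H^3_\Gi$ if $(\eta,\tilde d)=(1,0)$;
\item[\rm(iii)] in the Neumann case of {\rm II}$(d)$, in $H^\sigma_\Gi$ for all $\sigma>2(\eta+\tilde d)$, and in $H^4_\Gi$ if $(\eta,\tilde d)=(2,0)$.
\end{enumerate}
\end{theorem}

Point (i) is Duca's theorem, with the same exponent and from the same imported estimate. Its proof uses none of the five tools listed above.

We state the estimate as a hypothesis because \emph{it does not follow from the others}. It can hold only if $\tilde d=0$ and $d=\eta$ (Remark \ref{false}). Outside that case point (i) is empty and the proof in \cite{D1} has a gap. Points (ii) and (iii) close this gap when $d>2(\eta+\tilde d)-1$, respectively $d>2(\eta+\tilde d)-2$. Section \ref{star} closes it for the star-graph examples of \cite{D1}. For a general $B$ and the remaining values of $d$, we only obtain the larger exponents above. There we neither prove nor disprove the statement of \cite{D1}.

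The devices we combine have precedents. Products of cosines with prescribed zeros are classical in the study of exponential systems; see \cite{R}. Quadratic iteration on shrinking time intervals was used for parabolic bilinear control by Alabau-Boussouira, Cannarsa and Urbani \cite{ACU}; see also \cite{M}. We add frequency cut-offs in the manner of Nash--Moser and Lebeau--Robbiano. The generators of the strong closure of the propagators are studied in \cite{KZS,K}, and resonant averaging in \cite{C}. Splitting resonances by a static field is also the idea of \cite{D1}.

\bigskip\noindent{\bf\underline{Scheme of the work}}

\medskip\noindent
Section \ref{setting} contains the hypotheses and an abstract result, Theorem \ref{abs}, which implies Theorem \ref{main}. We solve the moment problem in Section \ref{mom} and prove Theorem \ref{abs} in Section \ref{pf}. Section \ref{star} treats star graphs, and Appendix \ref{app} the approximate controllability. For point (i), one may skip Proposition \ref{adm}, step 3) of Proposition \ref{local}, and Section \ref{star}.

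\section{The bilinear Schr\"odinger equation on compact graphs}\label{setting}

\subsection{Preliminaries}\label{prel}

The Laplacian has Neumann--Kirchhoff conditions at the internal vertices and Dirichlet or Neumann conditions at the external ones. Let $(\lambda_k)_{k\ge1}$ be its ordered eigenvalues and $(\phi_k)$ an orthonormal basis of real eigenfunctions. We set
\[
\nu_k=\sqrt{\lambda_k},\qquad \omega_k=\lambda_k-\lambda_1,\qquad \psi_k=\la\phi_k,\psi\ra,\qquad B_{jk}=\la\phi_j,B\phi_k\ra.
\]
The projector onto the modes $k\le N$ is $\Pi_N$. The norm of $H^s_\Gi$ is $\|\psi\|_{(s)}=\|(k^s\psi_k)\|_{\ell^2}$, and $H^s$ denotes the functions which are $H^s$ on each edge. We write $\hat u(z)=\int u(t)e^{izt}dt$. The letters $c,C$ denote positive constants.

The following hypotheses are implied by those of \cite[Theorem 2.3]{D1}.

\medskip\noindent{\bf Hypothesis S$(\tilde d)$.} The eigenvalues are simple. Some entire function $G$ of exponential type, bounded on $\R$, satisfies $G(\nu_k)=0$ and $|G'(\nu_k)|\ge ck^{-1-\tilde d}$ for all $k$. Here $\tilde d\ge0$.

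\medskip\noindent{\bf Assumptions I$(\eta)$.} We have $|B_{k1}|\ge ck^{-2-\eta}$ for all $k$, and the points $(\lambda_j-\lambda_l,\,B_{jj}-B_{ll})\in\R^2$ with $j>l$ are pairwise distinct.

\medskip\noindent{\bf Assumptions II$(d)$.} We have $d\ge1$, $BH^2_\Gi\subset H^2_\Gi$ and $BH^{2+d}_\Gi\subset H^{2+d}$. In the \emph{Neumann case} (the second alternative in \cite{D1}), moreover, $d\ge2$, all external vertices are Neumann, and $(B\psi)''$ is continuous at the vertices for $\psi\in H^{2+d}_\Gi$.

\medskip
By the min-max principle, $\lambda_k$ lies between the $k$-th eigenvalues of the decoupled edges with Neumann and with Dirichlet conditions. Hence $\nu_k=\pi k/|\Gi|+O(1)$, where $|\Gi|$ is the total length. So $\lambda_k\asymp k^2$ for $k\ge2$, a unit interval contains boundedly many $\nu_k$, and
\begin{equation}\label{count}
\text{an interval of length $R\ge1$ contains at most $C\sqrt R$ eigenvalues.}
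\end{equation}
On a unit interval, $|\hat f|^2$ is bounded by a multiple of the integral of $|\hat f|^2+|\hat f'|^2$. Plancherel's identity therefore gives
\begin{equation}\label{bessel}
\sum_k\big(|\hat f(\lambda_k)|^2+|\hat f(\pm\nu_k)|^2\big)\le C_T\|f\|_{L^2}^2,\qquad f\in L^2((0,T),\C).
\end{equation}

\subsection{Well-posedness}

Let $B(t)=e^{iAt}Be^{-iAt}$. For compactly supported real $L^2$ functions, put
\[
D_n(u_1,\dots,u_n)=\int_{t_1>\dots>t_n}u_1(t_1)B(t_1)\cdots u_n(t_n)B(t_n)\,dt,\qquad S(u)=\sum_{n\ge0}(-i)^nD_n(u),
\]
where $D_n(u)=D_n(u,\dots,u)$ and $D_0=\Id$. This is the Dyson series: $S(u)$ is unitary, and $\Gamma^u_T=e^{-iAT}S(u)$ if $u$ is supported in $[0,T]$. Also, $S(u+v)=S(v)S(u)$ if $u$ acts before $v$. A change of variables gives
\begin{equation}\label{cov}
e^{iA\tau}D_n(u)e^{-iA\tau}=D_n(u(\cdot-\tau)).
\end{equation}

A \emph{weight} is a sequence $w_k\ge1$. It defines a space $X_w$ with norm $\|\psi\|_w=\|(w_k\psi_k)\|_{\ell^2}$. We call $w$ \emph{admissible} if, for all $T>0$, $u\in L^2((0,T),\R)$ and $\psi\in C([0,T],X_w)$,
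\[
\Big\|\int_0^Tu(t)B(t)\psi(t)\,dt\Big\|_w\le C_T\|u\|_{L^2}\sup_t\|\psi(t)\|_w.
\]
Thus (W$_p$) says that $(k^p)$ is admissible, and $w=1$ is always admissible. Since $e^{iA\tau}$ is an isometry of $X_w$, the estimate holds on every bounded interval. Restricting $u$ to subintervals shows that the indefinite integral is continuous in $X_w$, so the estimate can be iterated. For supports in $[-3,3]$, we obtain
\begin{equation}\label{dyson}
\|D_n(u_1,\dots,u_n)\|_{L(X_w)}\le C^n\|u_1\|_{L^2}\cdots\|u_n\|_{L^2}.
\end{equation}

\begin{lemma}\label{reg}
Let $w$ be admissible and $u\in H^m(\R,\R)$ be supported in $[-2,2]$. If $\|u^{(j)}\|_{L^2}\le\eps\Lambda^j$ and $\|A^j\psi\|_w\le\Lambda^j$ for $0\le j\le m$, then
\[
\|A^mD_n(u)\psi\|_w\le(n+1)^m(C\eps)^n\Lambda^m,\qquad n\ge0.
\]
\end{lemma}
\begin{proof}
By \eqref{cov}, $e^{iA\tau}D_n(u)\psi=D_n(u(\cdot-\tau))e^{iA\tau}\psi$. By \eqref{dyson}, the right side is of class $C^m$ near $\tau=0$ with values in $X_w$. Its $m$-th derivative at $0$ is a sum of $(n+1)^m$ terms, each of norm at most $(C\eps)^n\Lambda^m$.
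\end{proof}

\begin{prop}\label{adm}
Assumptions {\rm II}$(d)$ imply {\rm(W$_3$)}, and {\rm(W$_4$)} in the Neumann case.
\end{prop}
\begin{proof}
We follow the method of \cite{BL}. By the closed graph theorem and interpolation, $B:H^p_\Gi\to H^p$ is bounded for $2\le p\le2+d$. Let $\psi\in H^3_\Gi$ and $g=AB\psi\in H^1$. For $\nu_k>0$, integration by parts on each edge $e$ gives
\[
\nu_k^3\la\phi_k,B\psi\ra=\la\nu_k^{-1}\phi_k',g'\ra-\sum_e\big[\nu_k^{-1}\phi_k'\,g\big]_{\partial e}.
\]
The functions $\nu_k^{-1}\phi'_k$ are orthonormal. They are also uniformly bounded, as are the $\phi_k$, since they are normalized sinusoids on each edge. Apply the identity to $e^{-iAt}\psi(t)$, multiply by $u(t)e^{i\lambda_kt}$, integrate in $t$ and take the $\ell^2$-norm. Minkowski's and Bessel's inequalities bound the first term, and \eqref{bessel} bounds the boundary terms. This proves (W$_3$).

In the Neumann case, $g$ is continuous at the vertices for all $\psi\in H^4_\Gi$, by density. The boundary terms then cancel, and $\nu_k^4\la\phi_k,B\psi\ra=\sum_e[\phi_kg']_{\partial e}-\la\phi_k,g''\ra$. We conclude as before.
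\end{proof}

\begin{remark}\label{false}\rm
Testing (W$_p$) with $\psi\equiv\phi_1$ and $u(t)=\cos\omega_kt$ gives $|B_{k1}|\le Ck^{-p}$. Under I$(\eta)$, this forces $p\le2+\eta$. So (W$_{2+d}$) and $d\ge\eta+\tilde d$ force $d=\eta$ and $\tilde d=0$.

For example, let $\Gi=(0,1)$ with Dirichlet conditions and $B=x^2$. The hypotheses of \cite[Theorem 4.1]{D2} hold with $d=5/4$, but $|B_{k1}|\asymp k^{-3}$, so (W$_{13/4}$) fails. The flow does not even preserve $H^{13/4}_\Gi$: by \cite[Theorem 1]{BL}, it takes $\phi_1$ to every unit vector which is $H^3_\Gi$-close to $e^{-i\lambda_1T}\phi_1$.
\end{remark}

\subsection{Abstract controllability result}

\begin{theorem}\label{abs}
Assume {\rm S}$(\tilde d)$ and {\rm I}$(\eta)$. Let $w$ be an admissible weight such that, for some $\rho,a\ge0$,
\[
w_k\le Ck^\rho,\qquad w_k|B_{k1}|\ge ck^{\tilde d-a},\qquad \forall k\ge1.
\]
If either $a=0$ and $\sigma=\rho$, or $\sigma>\rho+2a$, then the {\rm(BSE)} is globally exactly controllable in $H^\sigma_\Gi$.
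\end{theorem}
\begin{proof}
See Section \ref{pf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $w_k=k^p$, $\rho=p$ and $a=\max\{0,2+\eta+\tilde d-p\}$. For (i), $p=2+d$ and $a=0$. For (ii) and (iii), take $p=3$ and $p=4$. These are admissible by Proposition \ref{adm}, and $a=2+\eta+\tilde d-p$ by Remark \ref{false}.
\end{proof}

\section{Trigonometric moment problems}\label{mom}

\begin{prop}\label{moment}
Assume {\rm S}$(\tilde d)$ and fix $m\in\N$. Let $I$ be a closed interval of length $T\in(0,1]$, and let $(k^{\tilde d+2m}x_k)\in\ell^2$ with $x_1\in\R$. Then some $u\in H^m(\R,\R)$ supported in $I$ satisfies
\[
\hat u(\omega_k)=x_k\quad(k\ge1),\qquad \|u^{(j)}\|_{L^2}\le e^{C/T^2}\big\|(k^{\tilde d+2j}x_k)\big\|_{\ell^2}\quad(0\le j\le m),
\]
where $C$ does not depend on $I$ or $(x_k)$.
\end{prop}
\begin{proof}
Multiplying the $x_k$ by phases, we may take $I=[-T/2,T/2]$. Let $\Omega=\{\pm\omega_k:k\ge1\}$. For $\omega\in\Omega$, let $\delta$ run over the nonzero elements of $\Omega-\omega$, and put $P_\omega=\prod_{|\delta|<1}|\delta|$.

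\smallskip\noindent{\bf 1) Close frequencies.} We claim that
\begin{equation}\label{P}
P_{\omega_k}=P_{-\omega_k}\ge ck^{-\tilde d}.
\end{equation}
We may suppose that $k$ is large and that $J=\{j\ne k:|\lambda_j-\lambda_k|<1\}$ is not empty. For $j\in J$, we have $|\nu_j-\nu_k|\le|\lambda_j-\lambda_k|/\nu_k<1$. By the Phragm\'en--Lindel\"of principle, $G$ is bounded on the strip $|\operatorname{Im}z|\le2$. The maximum principle for $G(z)/\prod_{j\in J\cup\{k\}}(z-\nu_j)$ on the disc $|z-\nu_k|\le2$ gives
\[
ck^{-1-\tilde d}\le|G'(\nu_k)|\le C\prod_{j\in J}|\nu_j-\nu_k|\le CP_{\omega_k}/\nu_k,
\]
which is \eqref{P}.

\smallskip\noindent{\bf 2) Interpolation.} By \eqref{count} and a dyadic summation, there is $C_0\ge1$ such that, for all $\omega$ and $R\ge1$,
\[
\#\{|\delta|<R\}\le C_0\sqrt R,\qquad \sum_{|\delta|\ge R}|\delta|^{-1}\le C_0/\sqrt R.
\]
Take $\sqrt R=2\pi C_0/T$, $n=\lceil C_0\sqrt R\rceil+m+2$ and $h=T/(4n)$, and define
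\[
f_\omega(z)=\Big(\frac{\sin hz}{hz}\Big)^n\prod_{|\delta|<R}\Big(1-\frac z\delta\Big)\prod_{|\delta|\ge R}\cos\frac{\pi z}{2\delta}.
\]
This entire function has exponential type at most $T/4+T/4$. It equals $1$ at $0$ and vanishes at every $\delta$. For real $z$, the cosines are bounded by $1$, while
\[
\Big|\frac{\sin hz}{hz}\Big|\le\frac2{h(1+|z|)},\qquad \Big|1-\frac z\delta\Big|\le\frac{1+|z|}{\min\{1,|\delta|\}}.
\]
Since $n\le C/T$, we get $|f_\omega(z)|\le e^{C/T^2}P_\omega^{-1}(1+|z|)^{-m-2}$ on $\R$. By the Paley--Wiener theorem, $f_\omega(\cdot-\omega)$ is the Fourier transform of an $L^2$ function supported in $I$.

Put $y_{\omega_k}=x_k$, $y_{-\omega_k}=\overline{x_k}$ and $F=\sum_\omega y_\omega f_\omega(\cdot-\omega)$. The sum $\sum_\omega(1+|z-\omega|)^{-2}$ is bounded on $\R$ by \eqref{count}, and $1+|z|\le(1+|\omega|)(1+|z-\omega|)$. So the Cauchy--Schwarz inequality gives, for $j\le m$,
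\[
\int_\R|z^jF(z)|^2dz\le e^{C/T^2}\sum_\omega|y_\omega|^2P_\omega^{-2}(1+|\omega|)^{2j}.
\]
By \eqref{P}, the series for $F$ converges in $L^2$, and $F=\hat v$ with $v$ supported in $I$ and satisfying the required bounds. As $\hat v(\omega)=y_\omega$ on $\Omega$, we take $u=\operatorname{Re}v$.
\end{proof}

\section{Proof of Theorem \ref{abs}}\label{pf}

\subsection{Local exact controllability}

\begin{prop}\label{local}
Under the hypotheses of Theorem \ref{abs}, let $\psi^1$ be a unit vector with $\|\psi^1-\phi_1\|_{(\sigma)}$ small enough. Then $S(u)\psi^1=\phi_1$ for some $u\in L^2((0,2),\R)$.
\end{prop}
\begin{proof}
Choose consecutive intervals $I_n\subset[0,2]$ of length $n^{-2}$, $n\ge1$. We construct controls $u_n$ supported in $I_n$, and we set $\psi^{n+1}=S(u_n)\psi^n$ and $r_n=\|\psi^n-\phi_1\|_w$. It suffices to obtain $r_n\to0$ and $\sum\|u_n\|_{L^2}<\infty$. Indeed, $u=\sum u_n$ then works, because $\|S(v)-\Id\|_{L(\Hi)}\le\|B\|\,\|v\|_{L^1}$.

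\smallskip\noindent{\bf 1) One correction.} Fix $m\in\N$ and a cut-off $N\ge1$. We allow $N=\infty$ when $a=m=0$. Apply Proposition \ref{moment} on $I_n$ to
\[
x_1=\frac{\operatorname{Im}\psi^n_1}{B_{11}},\qquad x_k=-\frac{i\psi^n_k}{B_{k1}}\quad(2\le k\le N),\qquad x_k=0\quad(k>N).
\]
Since $k^{\tilde d}/|B_{k1}|\le Ck^aw_k$, the resulting control satisfies
\begin{equation}\label{cost}
\|u_n^{(j)}\|_{L^2}\le K_nN^{a+2j}r_n\quad(0\le j\le m),\qquad K_n=e^{Cn^4}.
\end{equation}
The $k$-th coefficient of $D_1(u_n)\phi_1$ is $B_{k1}x_k$. Hence
\[
\psi^{n+1}-\phi_1=(\Id-\Pi_N)\psi^n+(\operatorname{Re}\psi^n_1-1)\phi_1+(S(u_n)-\Id)(\psi^n-\phi_1)+\big(S(u_n)-\Id+iD_1(u_n)\big)\phi_1.
\]
As $\psi^n$ is a unit vector, $1-\operatorname{Re}\psi^n_1=\frac12\|\psi^n-\phi_1\|_{L^2}^2\le r_n^2$. For small $u_n$, \eqref{dyson} bounds the last two terms by $C\|u_n\|_{L^2}r_n+C\|u_n\|_{L^2}^2$. After enlarging the constant in $K_n$, we obtain
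\begin{equation}\label{step}
r_{n+1}\le\|(\Id-\Pi_N)\psi^n\|_w+(K_nN^ar_n)^2\qquad\text{whenever }K_nN^ar_n\le1.
\end{equation}
Below, $N_n=M^{q^n}$ with $q>1$. For given $m$, $q$ and $\theta>0$, every large $M$ satisfies $K_n\le N_n^\theta$ for all $n$.

\smallskip\noindent{\bf 2) The case $a=0$.} Take $m=0$, $N=\infty$, $q=3/2$ and $\theta=1/4$. If $r_n\le1/N_n$, then \eqref{cost} and \eqref{step} give $\|u_n\|_{L^2}\le N_n^{-3/4}$ and $r_{n+1}\le N_n^{-3/2}=1/N_{n+1}$. So it is enough that $r_1\le1/N_1$, which holds when $\|\psi^1-\phi_1\|_{(\sigma)}$ is small.

\smallskip\noindent{\bf 3) The case $a>0$.} Fix $\beta$ with $2a<\beta<\sigma-\rho$. Choose $q>1$ and $\theta>0$, and then $m$, so that
\begin{equation}\label{par}
2(\beta-a-\theta)>q\beta,\qquad(\sigma-\rho)/q>q\beta,\qquad 2m(1-1/q)>q\beta.
\end{equation}
We use the cut-off $N=N_n$ at step $n$, and we prove by induction that $r_n\le N_n^{-\beta}$ when $M$ is large. For $n=1$, this is our smallness condition; we also require $\|\psi^1\|_{(\sigma)}\le2$.

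Assume the bound up to rank $n$. Then $\psi^n=S(U)\psi^1$ with $U=\sum_{l<n}u_l$. By \eqref{cost}, $\|U^{(j)}\|_{L^2}\le\eps N_{n-1}^{2j}$, where $\eps=\sum_{l\ge1}N_l^{a+\theta-\beta}$ tends to $0$ as $M\to\infty$. Lemma \ref{reg} with $\Lambda=CN_{n-1}^2$, together with \eqref{dyson}, yields
\[
\|A^mS(U)\Pi_{N_{n-1}}\psi^1\|_w\le CN_{n-1}^{2m},\qquad \|S(U)(\Id-\Pi_{N_{n-1}})\psi^1\|_w\le CN_{n-1}^{\rho-\sigma},
\]
with $C$ independent of $n$ and $M$. Since $\lambda_k\ge cN_n^2$ for $k>N_n$, and $N_{n-1}=N_n^{1/q}$, \eqref{step} becomes
\[
r_{n+1}\le CN_n^{-2m(1-1/q)}+CN_n^{-(\sigma-\rho)/q}+N_n^{-2(\beta-a-\theta)}.
\]
By \eqref{par}, this is at most $N_n^{-q\beta}=N_{n+1}^{-\beta}$ for large $M$. Finally, $\sum\|u_n\|_{L^2}\le\eps$.
\end{proof}

\subsection{Global exact controllability}

\begin{proof}[Proof of Theorem \ref{abs}]
By linearity, it suffices to connect two unit vectors $\psi,\chi\in H^\sigma_\Gi$. Proposition \ref{approx} gives a propagator $\Gamma$ such that Proposition \ref{local} applies to $\psi^1=\Gamma e^{-2i\lambda_1}\psi$. Then $\Gamma^u_2\psi^1=e^{-2i\lambda_1}\phi_1$, that is, $\Gamma_2^u\Gamma\psi=\phi_1$.

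The operator $\bar B:f\mapsto\overline{B\bar f}$ also satisfies the hypotheses. Indeed, its matrix is the conjugate of that of $B$, and $\bar B(t)f=\overline{B(-t)\bar f}$. So some solution $\xi$ of the equation with $\bar B$ and a control $v$ goes from $\bar\chi$ to $\phi_1$ in a time $T$. The function $\overline{\xi(T-t)}$ solves the (BSE) with control $v(T-t)$ and goes from $\phi_1$ to $\chi$. We concatenate the two controls.
\end{proof}

\section{Bilinear quantum systems on star graphs}\label{star}

When the field acts on one external edge, a suitable weight removes the doubling of $\eta$ in Theorem \ref{main}. Let $e=[0,L]$ be an edge with an external vertex at $0$. Let $B$ be the multiplication by a smooth real function $\mu$ on $e$ and by $0$ elsewhere. We consider two cases:
\begin{itemize}
\item the vertex is Dirichlet and $\mu'(0)\ne0$, in which case we set $p=3$;
\item the vertex is Neumann and $\mu'(0)=0\ne\mu'''(0)$, in which case we set $p=4$.
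\end{itemize}

\begin{theorem}
Suppose that $\mu^{(j)}(L)=0$ for $0\le j<p$. Under {\rm S}$(\tilde d)$ and {\rm I}$(\eta)$, the {\rm(BSE)} is globally exactly controllable in $H^\sigma_\Gi$ for all $\sigma>2+\eta+2\tilde d$.
\end{theorem}
\begin{proof}
On $e$, the function $\phi_k$ equals $\alpha_k\sin\nu_kx$ in the first case and $\alpha_k\cos\nu_kx$ in the second. The $\alpha_k$ are bounded, and nonzero by I$(\eta)$. Take $w_k=Ck^p/|\alpha_k|\ge k^p$. For $\psi\in X_w\subset H^p_\Gi$ and $f=\mu\psi|_e$, integrating by parts $p$ times gives
\[
\la\phi_k,B\psi\ra=(-1)^p\alpha_k\nu_k^{-p}\Big(f^{(p-1)}(0)+\int_0^Lf^{(p)}(x)\cos\nu_kx\,dx\Big),\qquad k\ge2.
\]
As in Proposition \ref{adm}, $w$ is admissible: use \eqref{bessel} in time for the first term and in space for the second. For $\psi=\phi_1$, the number $f^{(p-1)}(0)$ equals $2\mu'(0)\phi_1'(0)$ or $\mu'''(0)\phi_1(0)$, and it is not zero. The Riemann--Lebesgue lemma and $B_{k1}\neq0$ then give $w_k|B_{k1}|\asymp1$. Theorem \ref{abs} applies with $\rho=2+\eta$ and $a=\tilde d$.
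\end{proof}

The two potentials of \cite[Theorems 1.3 and 1.4]{D1} are of this form: $\mu=(x-L)^4$ in the first, and $\mu'=30x(x-L)^4$ with $\mu(L)=0$ in the second. There, S and I are obtained with $\tilde d=\eps$ and with $\eta=2+\eps$, respectively $\eta=3+\eps$, for all $\eps>0$. We do not re-examine that verification. Granting it, we recover the stated ranges $\sigma>4$ and $\sigma>5$ without (W$_{2+d}$).

\appendix
\section{Appendix: Global approximate controllability}\label{app}

\begin{prop}\label{approx}
Assume {\rm I}$(\eta)$ and that the eigenvalues are simple. For every $\sigma\ge0$ and every $\psi\in H^\sigma_\Gi$ of unit $L^2$-norm, $\phi_1$ belongs to the $H^\sigma_\Gi$-closure of the set of states $\Gamma^u_T\psi\in H^\sigma_\Gi$.
\end{prop}
\begin{proof}
All operators act on $H^\sigma_\Gi$. Let $\Sg$ be the strong closure of the set of those propagators which are bounded on this space. It is a semigroup, since multiplication is separately continuous. By Dirichlet's approximation theorem, there are $t_n\to\infty$ with $e^{-i\lambda_kt_n}\to1$ for each $k$. Thus $e^{-iA(t_n+t)}\to e^{-iAt}$ strongly, and $e^{-iAt}\in\Sg$ for all $t\in\R$.

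\smallskip\noindent{\bf 1) Generators.} Let $\g$ be the set of bounded $X$ such that $e^{-itX}\in\Sg$ for all $t\in\R$. If $V(\eps)\in\Sg$ and $V(\eps)=\Id-i\eps X+O(\eps^2)$ in norm for small real $\eps$, then $X\in\g$, because $V(t/n)^n\to e^{-itX}$. Taking $V(\eps)=e^{-i\eps X}e^{-i\eps Y}$ shows that $\g$ is a real vector space. By the exponential series, $\g$ is also closed under strong limits of bounded sequences.

Let $v\in C_c^\infty((-1,1),\R)$. Lemma \ref{reg} with $w=1$ gives $S(\eps v)=\Id-i\eps D_1(v)+O(\eps^2)$ in $L(H^{2m}_\Gi)$ for every $m$, hence in $L(H^\sigma_\Gi)$ by interpolation. By \eqref{cov}, $S(\eps v)$ is a propagator up to factors $e^{iAt}$, so it lies in $\Sg$. Therefore $D_1(v)\in\g$. Its entries are $\hat v(\lambda_j-\lambda_l)B_{jl}$.

\smallskip\noindent{\bf 2) Averaging.} Let $Z$ be a diagonal operator with real entries $z_j$ such that $e^{itZ}\in\Sg$ for all $t\in\R$. Conjugation by $e^{itZ}$ preserves $\g$. For $X\in\g$ and $\omega,\theta\in\R$, Riemann sums show that
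\[
\frac2R\int_0^R\cos(\omega t+\theta)\,e^{itZ}Xe^{-itZ}\,dt\in\g.
\]
These operators are uniformly bounded. As $R\to\infty$, they converge on each $\phi_l$ by dominated convergence, hence strongly. So $\g$ contains the operator with entries
\begin{equation}\label{avg}
X_{jl}\big(e^{-i\theta}\mathbf 1_{\{z_j-z_l=\omega\}}+e^{i\theta}\mathbf 1_{\{z_j-z_l=-\omega\}}\big).
\end{equation}

\smallskip\noindent{\bf 3) Rotations.} Fix $k\ge2$, and choose $v$ with $\hat v(0)\ne0$ and $\hat v(\omega_k)\ne0$. Apply \eqref{avg} to $X=D_1(v)$ with $Z=A$ and $\omega=\theta=0$. As the spectrum is simple, we get $E=\operatorname{diag}(B_{jj})\in\g$. We may therefore also take $Z=A+sE$ for any real $s$. By I$(\eta)$, for all but countably many $s$, the equality $z_j-z_l=z_k-z_1$ holds only for $(j,l)=(k,1)$. With such an $s$ and $\omega=z_k-z_1$, the operator \eqref{avg} has just two nonzero entries: $e^{-i\theta}\hat v(\omega_k)B_{k1}$ in position $(k,1)$ and its conjugate in position $(1,k)$. Since $\theta$ is arbitrary, $\Sg$ contains the group $SU(2)$ acting on $\operatorname{span}\{\phi_1,\phi_k\}$ and fixing the other modes.

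This group is transitive on the spheres of $\C^2$. Using it for $k=2,\dots,N$ in turn, we map $\psi$ to $\|\Pi_N\psi\|_{L^2}\,\phi_1+(\Id-\Pi_N)\psi$. This vector tends to $\phi_1$ in $H^\sigma_\Gi$ as $N\to\infty$.
\end{proof}

\end{document}
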